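\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ex}{\mathrm{ex}}

\title{A one-page proof of Kalai's bound for tight trees\\ with a trunk of size two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete proved that
$\ex_3(n,T)\le\frac{t-1}{3}\binom n2$ for every tight $3$-tree $T$ with
$t\ge20$ edges and a trunk of size at most two. We prove this for every $t$ by a
direct double count, using two elementary properties of the function $1/(|A|+1)$.
The proof needs neither the discharging and case analysis of the original, nor the
vertex orderings and induction on trees in the recent proof of Kalai's conjecture.
It extends to every uniformity, and to trunks of any size whose edges share all but
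one of their vertices.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is an $r$-uniform hypergraph. For an $r$-graph $G$, let $e(G)$ be its
number of edges, and let its \emph{shadow} $\partial G$ be the family of $(r-1)$-sets
that lie in an edge. For $D\in\partial G$ put
$N(D)=\{z: D\cup\{z\}\in E(G)\}$ and $d(D)=|N(D)|$. We write $xy$ for $\{x,y\}$,
$A-v$ for $A\setminus\{v\}$, and $A+v$ for $A\cup\{v\}$. The largest number of edges in
an $n$-vertex $r$-graph with no copy of $T$ is $\ex_r(n,T)$.

A \emph{tight $r$-tree} $T$ is an $r$-graph whose edges can be ordered so that each edge
after the first consists of a new vertex and an $(r-1)$-subset of an earlier edge.
A \emph{trunk} is a nonempty initial segment $T'$ of such an ordering for which every
vertex outside $T'$ has degree one in $T$. Its \emph{size} is its number of edges.
Each edge outside $T'$ then consists of an $(r-1)$-set $D\in\partial T'$ and a vertex
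that lies in no other edge. We call it a \emph{pendant edge on $D$}.

We give a new proof of the following theorem.

\begin{theorem}\label{main}
Let $T$ be a tight $3$-tree with $t$ edges and a trunk of size at most two.
Every $3$-graph $G$ with no copy of $T$ satisfies
$e(G)\le\frac{t-1}{3}|\partial G|$. In particular,
$\ex_3(n,T)\le\frac{t-1}{3}\binom n2$.
\end{theorem}

\paragraph{Previous results.}
Kalai conjectured in 1984 (see \cite{FF}) that
$\ex_r(n,T)\le\frac{t-1}{r}\binom{n}{r-1}$ for every tight $r$-tree $T$ with $t$ edges.
The case $r=2$ is the Erd\H os--S\'os conjecture. Frankl and F\"uredi \cite{FF} proved
Kalai's bound for trunks of size one. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete
proved it for $t\le4$, and asymptotically for bounded trunks \cite{I}.
The main theorem of their sequel \cite{II} is Theorem~\ref{main} for $t\ge20$.

In September 2026 the whole conjecture was settled, in the shadow form
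$e(G)\le\frac{t-1}{r}|\partial G|$. The proof, presented by Mubayi and Verstra\"ete
\cite{MV}, was found by GPT-6 Astra and extends that model's proof of the
Erd\H os--S\'os conjecture (see \cite{AB,RS}). Frederickson \cite{Fr} gave a simplified
version in the language of random orderings. These are the simplest earlier proofs of
Theorem~\ref{main} that we know.

\paragraph{What is new.}
The bounds in this note are special cases of the theorem of \cite{MV}. Our contribution
is the proof, which is given in full in Section~\ref{sec:proof} and quotes no result.
It compares with the earlier proofs as follows.

\begin{itemize}
\item The proof in \cite{II} passes to a subgraph of large minimum codegree, locates a
place for the trunk by two discharging arguments, and embeds $T$ in seven cases and
subcases. We write down one inequality that holds for \emph{every} placement of the
trunk, and sum it. No lower bound on $t$ arises.

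\item The proof in \cite{MV}, which \cite{Fr} streamlines, establishes a stronger
statement about rooted copies of $T$ inside initial segments of orderings of $V(G)$.
It uses induction on the tree, with one step that adds a leaf and one that glues two
rooted trees by rearranging blocks of an ordering. That induction still needs both steps
when the trunk has size two. We use no orderings of $V(G)$, no rearrangement map, no
decomposition of the tree and no induction. The price is generality: we do not reprove
the whole conjecture.
\end{itemize}

Weighting a pair by the reciprocal of its codegree is due to Frankl and F\"uredi
\cite{FF}, and is also used in \cite{I,II}. Part (a) of the lemma below is a weighted
form of their greedy argument, and \eqref{weights} is their counting identity.
The new step is the use of part (b). It bounds the \emph{average} cost of one end of
the trunk occupying a vertex that the pendant edges at the other end could have used.

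\section{The proof}\label{sec:proof}

For a finite set $A$, put $w(A)=\dfrac1{|A|+1}$.

\begin{lemma}
\textup{(a)} Let $A_1,\dots,A_\ell$ be finite sets and $m_1,\dots,m_\ell$ nonnegative
integers with $\sum_i m_i\,w(A_i)<1$. Then there are pairwise disjoint sets
$C_i\subseteq A_i$ with $|C_i|=m_i$.

\smallskip\noindent
\textup{(b)} For all finite sets $A$ and $W$, we have
$\sum_{v\in W}w(A-v)\le(|W|+1)\,w(A)$.
\end{lemma}

\begin{proof}
(a) Assume $|A_1|\le\dots\le|A_\ell|$. For each $j$ we have
$(m_1+\dots+m_j)\,w(A_j)\le\sum_{i\le j}m_i\,w(A_i)<1$, so $m_1+\dots+m_j\le|A_j|$.
Hence $C_1,\dots,C_\ell$ can be chosen greedily in this order.

(b) The difference $w(A-v)-w(A)$ is $0$ if $v\notin A$ and $w(A)/|A|$ if $v\in A$.
So these differences sum to at most $w(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $t=1$ is trivial. If $t\ge2$, a one-edge trunk can be enlarged by the next edge,
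so $T$ has a trunk $\{x_0y_0u_0,\,x_0y_0v_0\}$. Let $k,a,b,a',b'$ be the numbers of
pendant edges on $x_0y_0$, $x_0u_0$, $y_0u_0$, $x_0v_0$, $y_0v_0$, respectively.
These five numbers sum to $t-2$.

Fix an ordered pair $(x,y)$ with $xy\in\partial G$, and write $N=N(xy)$ and $d=d(xy)$.
We claim that
\begin{equation}\label{local}
d-1\;\le\;k+\sum_{u\in N}\left(\frac{a+a'}{d(xu)}+\frac{b+b'}{d(yu)}\right).
\end{equation}
This is clear if $d=1$, so let $d\ge2$. For $u\in N$ put $A_u=N(xu)-y$ and
$B_u=N(yu)-x$. Since $xyu$ is an edge, $w(A_u)=1/d(xu)$ and $w(B_u)=1/d(yu)$.

Take distinct $u,v\in N$, and embed the trunk by sending $x_0,y_0,u_0,v_0$ to $x,y,u,v$.
The vertices outside $\{x,y,u,v\}$ that form an edge with $xy$, $xu$, $yu$, $xv$, $yv$
make up the sets
\[
N-u-v,\qquad A_u-v,\qquad B_u-v,\qquad A_v-u,\qquad B_v-u,
\]
respectively. Disjoint subsets of these, of sizes $k,a,b,a',b'$, would complete a copy
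of $T$. So (a) gives
\begin{equation}\label{placement}
1\;\le\;\frac{k}{d-1}+a\,w(A_u-v)+b\,w(B_u-v)+a'\,w(A_v-u)+b'\,w(B_v-u).
\end{equation}
Sum \eqref{placement} over the $d(d-1)$ ordered pairs $(u,v)$. For fixed $u$, part (b)
with $W=N-u$ gives $\sum_{v\in N-u}w(A_u-v)\le d\cdot w(A_u)$. The last three terms are
bounded in the same way, with $v$ fixed in the last two. Thus
\[
d(d-1)\;\le\;dk+d\sum_{u\in N}\bigl((a+a')\,w(A_u)+(b+b')\,w(B_u)\bigr),
\]
and dividing by $d$ proves \eqref{local}.

Now sum \eqref{local} over all $2|\partial G|$ ordered pairs $(x,y)$ with
$xy\in\partial G$. The numbers $d=d(xy)$ sum to $6e(G)$. Also
\begin{equation}\label{weights}
\sum_{(x,y)}\;\sum_{u\in N(xy)}\frac1{d(xu)}
=\sum_{(x,u)}\;\sum_{y\in N(xu)}\frac1{d(xu)}=2|\partial G|,
\end{equation}
and likewise with $d(yu)$ in place of $d(xu)$. Therefore
\[
6e(G)\le(1+k+a+a'+b+b')\cdot2|\partial G|=2(t-1)|\partial G|.\qedhere
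\]
\end{proof}

\section{An extension}

The proof of Theorem~\ref{main} is complete. We add that the same argument, with (b)
applied repeatedly, covers a larger class of trees.

\begin{theorem}\label{general}
Let $r\ge2$, and let $T$ be a tight $r$-tree with $t$ edges that has a trunk whose edges
all contain a common $(r-1)$-set. Every $r$-graph $G$ with no copy of $T$ satisfies
$e(G)\le\frac{t-1}{r}|\partial G|$.
\end{theorem}

This includes all tight $r$-trees with a trunk of size at most two. For $r=2$ it is
McLennan's theorem \cite{Mc} that the Erd\H os--S\'os conjecture holds for trees of
diameter at most four.

\begin{proof}
Let the trunk have edges $S+q_1,\dots,S+q_s$, where $S=\{p_1,\dots,p_{r-1}\}$.
Let there be $k$ pendant edges on $S$ and $m_{ij}$ on $S-p_i+q_j$, so that
$k+\sum_{i,j}m_{ij}=t-s$.

Fix $D\in\partial G$ together with a labelling $x_1,\dots,x_{r-1}$ of its vertices, and
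write $N=N(D)$ and $d=|N|$. For $u\in N$ put $A_{i,u}=N(D-x_i+u)-x_i$. This set is
disjoint from $D+u$, and $w(A_{i,u})=1/d(D-x_i+u)$. We claim that
\begin{equation}\label{local2}
d-s+1\;\le\;k+\sum_{i,j}m_{ij}\sum_{u\in N}w(A_{i,u}).
\end{equation}
This is clear if $d<s$. Otherwise choose distinct $u_1,\dots,u_s\in N$ uniformly at
random, and put $R=\{u_1,\dots,u_s\}$. The embedding $p_i\mapsto x_i$, $q_j\mapsto u_j$
of the trunk does not extend to $T$. So (a), applied to $N\setminus R$ and the sets
$A_{i,u_j}\setminus R$, gives
\begin{equation}\label{placement2}
1\;\le\;\frac{k}{d-s+1}+\sum_{i,j}m_{ij}\,w(A_{i,u_j}\setminus R).
\end{equation}
By (b), if $v$ is a uniformly random element of an $h$-element set, then
$\mathbb E\,w(A-v)\le\frac{h+1}{h}\,w(A)$ for every finite set $A$.
Condition on $u_j=u$, and reveal and delete the other $s-1$ elements of $R$ one at a
time. They are uniform in sets of sizes $d-1,\dots,d-s+1$, so the factors $(h+1)/h$
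multiply to $d/(d-s+1)$. Since $u_j$ is uniform in $N$, it follows that
\[
\mathbb E\,w(A_{i,u_j}\setminus R)\le\frac1{d-s+1}\sum_{u\in N}w(A_{i,u}).
\]
Taking expectations in \eqref{placement2} proves \eqref{local2}.

Sum \eqref{local2} over all $M=(r-1)!\,|\partial G|$ choices of $(x_1,\dots,x_{r-1})$.
The numbers $d$ sum to $r!\,e(G)$. For each $i$, the sums
$\sum_{u\in N}1/d(D-x_i+u)$ add up to $M$, as one sees by summing over $x_i$ first, just
as in \eqref{weights}. Hence
\[
r!\,e(G)\le\Bigl(s-1+k+\sum_{i,j}m_{ij}\Bigr)M=(t-1)(r-1)!\,|\partial G|.\qedhere
\]
\end{proof}

\end{document}
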